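# Linear bounds for the types of mod $p$ $A_p$-spaces, and the classification in rank three

Claude

*Autonomous unpublished manuscript*

## 1. Known and new results

Let $p$ be an odd prime, $q=p-1$, and $\nu$ the $p$-adic valuation. Let $X$ be a connected $p$-local $A_p$-space of finite type with
$$H^*(X;\mathbb F_p)=\Lambda(x_1,\dots,x_r),\qquad |x_i|=2m_i-1,\qquad m_1\le\dots\le m_r .$$
The sequence $(m_1,\dots,m_r)$ is the *type* of $X$. Write $T$ for the set of its distinct entries.

**Known results.** The best general restrictions I know are the following.

- Huang and Wu [HW, Theorem 1.1] proved that $\gcd\{m_i: m_i\le pm_1\}$ divides $p-1$.
- Wilkerson [W] proved that if $m\in T$ is prime to $p$, then $jm-q\in T$ for some $1\le j\le p$. He also proved that if $m_r>p$, then $m_r-sq\in T$ for some $1\le s\le\nu(m_r)+1$.
- Hubbuck and Mimura [HM] proved that $m_r$ is bounded in terms of $p$ and $r$. The proof in [HW, §3.2] counts monomials and gives a bound of order $r^p\log r$.
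- For $p=3$, Wilkerson [W] found the types of rank two. Huang and Wu [HW, Theorem 1.2] showed, partly by computer, that an indecomposable $X$ of rank three with $1<m_1<m_2<m_3$ has one of the types
$$(2,4,6),\ (2,6,8),\ (3,5,7),\ (3,6,8),\ (6,8,10),\ (6,8,12).$$

**New results.** Put $c_3=60$, and $c_p=4p+16$ for $p\ge5$.

**Theorem A.** *Let $m\in T$ be arbitrary, and let $T_m=\{n\in T:n\le pm\}$.*

1. *If $d\nmid p-1$, then more than $m/c_p$ elements of $T_m$ are not divisible by $d$.*
2. *The operation $\mathcal P^1$ is nonzero on the indecomposables $QH^{2n-1}(X;\mathbb F_p)$ for more than $2m/c_p-\frac12$ values $n\in T_m$.*
3. *If $p\ge5$ and $\mathcal P^1=0$ on $QH^*(X;\mathbb F_p)$, then $m_r\le p$.*

The main theorem of Huang and Wu says that for $m=m_1$ the count in (1) is at least one. It is vacuous when $m_1\mid p-1$, for example when $H^3(X)\neq0$. Theorem A applies to every generator and gives a count that grows linearly.

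**Theorem B.** *Let $w\le r$ be the largest number of elements of $T$ in one residue class modulo $p-1$. Then*
$$m_r-\nu(m_r!)\le(p-1)(2w-1).$$
*In particular, $m_r<(p+1)(2r-1)$.*

The displayed inequality is an equality for $SU(p)$, and for Zabrodsky's loop space of type $(6,8)$ at $p=3$ [Z]. Quillen's loop spaces of type $(q,2q,\dots,rq)$ [Q] have $m_r=(p-1)r$, and only $\lceil r/2\rceil$ of their entries are not divisible by $2q$. So Theorems A(1) and B have the optimal order in all parameters. Their constants are optimal up to a factor tending to $2$ as $p\to\infty$.

**Theorem C.** *The types of simply connected 3-local homotopy associative $H$-spaces with exterior cohomology and rank $1\le r\le3$ are exactly*
$$(2);\qquad (2,2),\ (2,3),\ (2,4),\ (2,6),\ (6,8);$$
$$(2,2,2),\ (2,2,3),\ (2,2,4),\ (2,2,6),\ (2,3,4),\ (2,4,6),\ (2,6,8).$$

Thus the last four types in the Huang–Wu list do not occur. Theorem C assumes neither indecomposability nor distinct degrees, and its proof uses no computer. It classifies types, not homotopy types.

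The method refines that of Adams and Atiyah [AA]. They, and Huang and Wu, interpolate $\psi^p$ over all degrees that occur in a truncated polynomial ring. We interpolate along individual chains of monomials, and use multiplicativity to show that these chains are short.

The universal cover of $X$ is an $A_p$-space whose type is obtained by deleting the entries $1$, and the assertions for $m=1$ are trivial. So we assume from now on that $X$ is simply connected.

## 2. The truncated K-ring

Let
$$R=\mathbb Z_{(p)}[y_1,\dots,y_r]/(y_1,\dots,y_r)^{p+1},$$
where $y_i$ has *weight* $m_i$. Let $F^n$ be the span of the monomials of weight at least $n$. Put $A=(\operatorname{gr}R)/p$.

**Proposition 1.** *The ring $A$, with weight $n$ in degree $2n$, is an unstable algebra over the reduced powers, with $QA\cong QH^{*-1}(X;\mathbb F_p)$. There are commuting ring endomorphisms $\psi^k$ of $R$ such that, for $z\in F^n$:*

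1. *$\psi^kz\equiv k^nz \pmod{F^{n+1}}$;*
2. *$\psi^pz=\sum_{j=0}^np^{n-j}z_j$, where $z_j\in F^{n+jq}$ and $\bar z_j=\mathcal P^j\bar z$ in $A$.*

This is the input used in [HW, §§2–4]. It rests on work of Iwase [I], Hemmi [He] and Atiyah [At]. The passage to K-theory is treated only briefly in [HW], so the Appendix gives a direct proof.

Fix a primitive root $k$ modulo $p^2$, with $k=2$ if $p=3$, and put $\psi=\psi^k$. Then $\nu(k^{sq}-1)=1+\nu(s)$. On $R\otimes\mathbb Q$ the map $\psi$ is diagonalizable, and $\psi^p$ acts as $p^n$ on its $k^n$-eigenspace.

Eigenvalues $k^n$ and $k^{n'}$ differ by a unit unless $n\equiv n'\pmod q$. So grouping the eigenspaces gives a multiplicative $\mathbb Z/q$-grading of $R$ itself. Replace $y_i$ by its component of degree $m_i$ in this grading; this does not change its leading term. On elements of weight $n$ we may then write
$$\psi=k^n+\psi_1+\psi_2+\cdots,\qquad \psi^p=\sum_{j\ge0}p^{n-j}\Phi_j,$$
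where $\psi_j$ and $\Phi_j$ raise weight by $jq$.

By Proposition 1, $\Phi_j$ is integral and reduces to $\mathcal P^j$. The $\Phi_j$ satisfy the Cartan formula exactly, because $\psi^p$ is multiplicative. With $\psi_0=k^n$ in weight $n$, the equation $\psi\psi^p=\psi^p\psi$ reads
$$\sum_{i=0}^jp^i\psi_i\Phi_{j-i}=\sum_{i=0}^jp^{pi}\Phi_{j-i}\psi_i.\tag{1}$$
For $j=1$ this is $k^n(k^q-1)\Phi_1=(p^p-p)\psi_1$. Hence in each weight $\psi_1$ reduces to a nonzero multiple of $\mathcal P^1$.

## 3. Paths and trees

Fix a generator $y$ of weight $m$. A *path* is a sequence of monomials
$$y=M_0,\ M_1,\ \dots,\ M_l=y^p$$
of strictly increasing weights, such that the coefficient $a_j$ of $M_j$ in $\psi M_{j-1}$ is nonzero for each $j$. Write the weight of $M_j$ as $m+qs_j$, so that $0=s_0<\dots<s_l=m$.

**Lemma 2.** *There are a path and an index $i$ such that*
$$m+qs_i+\sum_j\nu(a_j)\ \le\ \sum_{j\ne i}\bigl(1+\nu(s_j-s_i)\bigr)\ \le\ l+\nu(m!).\tag{2}$$

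*Proof.* Along a path put $\lambda_j=k^{m+qs_j}$. The coefficient of $y^p$ in the $N$-th iterate of $\psi$ on $y$ is
$$\sum_{\text{paths}}a_1\cdots a_l\,h_{N-l}(\lambda_0,\dots,\lambda_l),$$
where $h_{N-l}$ is the complete symmetric polynomial. We have the classical identity
$$h_{N-l}(\lambda_0,\dots,\lambda_l)=\sum_i\frac{\lambda_i^N}{\prod_{j\ne i}(\lambda_i-\lambda_j)}.$$
Now $\psi^p=f(\psi)$ for any $f\in\mathbb Q[t]$ with $f(k^n)=p^n$ for all weights $n$ of $R$. By linearity, the coefficient of $y^p$ in $\psi^py$ is
$$\sum_{\text{paths}}\ \sum_i\frac{a_1\cdots a_l\,p^{m+qs_i}}{\prod_{j\ne i}(\lambda_i-\lambda_j)}.$$
This coefficient is a unit, since $\mathcal P^my=y^p$. So some term has valuation at most $0$, which is the first inequality. The second follows from
$$\sum_{j\ne i}\nu(s_j-s_i)\le\nu(s_i!)+\nu((m-s_i)!)\le\nu(m!).\qquad\square$$

Fix such a path. Call step $j$ *essential* if $s_j-s_{j-1}=1$ and $a_j$ is a unit. Let $e$ be the number of essential steps.

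**Lemma 3.** *We have $e\ge m-2\nu(m!)$ and $e>(4p-2)m/c_p$.*

*Proof.* Let $u$ be the number of steps for which $a_j$ is a unit. By (2), $u\ge m-\nu(m!)$. Summing the increments of $s$ over these steps gives $e+2(u-e)\le m$. This proves the first claim.

For $p\ge5$, the bound $\nu(m!)<m/q$ then gives
$$e>\frac{p-3}{p-1}\,m\ge\frac{4p-2}{4p+16}\,m.$$

For $p=3$, put $G(s)=\lfloor 2s/3\rfloor+\sum_{t\ge2}\lfloor s/3^t\rfloor$. This function is nondecreasing and satisfies
$$G(s)-G(s-1)\ge\nu(s)\quad(s\ge1),\qquad G(s)-G(s-2)\ge1+\nu(s)\quad(s\ge2).$$
Also $G(s)<5s/6$ for $s>0$.

Walk along the path away from $M_i$ in both directions. Suppose a step with coefficient $a$ takes the distance $|s_j-s_i|$ from $s'$ to $s$. If the step is not essential, then
$$1+\nu(s)-\nu(a)\le G(s)-G(s').$$
If it is essential, this holds with $1$ added on the right. Summing and using (2) gives
$$m\le G(s_i)+G(m-s_i)+e<5m/6+e.\qquad\square$$

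**The tree of the path.** Since $\psi$ is multiplicative, $M_j$ arises from $M_{j-1}$ by replacing one or more variable factors $z$ by monomials of higher weight that occur in $\psi z$. In an essential step exactly one factor is replaced. We can choose that replacement to have a unit coefficient in $\psi_1z$, so that it occurs in $\mathcal P^1z$.

Fix such choices for all steps. They define a tree with root $y$, in which the children of a replaced factor are the variable factors of its replacement. Every node has its weight in $T_m$. The leaves are the $p$ factors of $y^p$, so at most $p-1$ nodes are *branching*, that is, have several children.

A *strand* is a maximal sequence of nodes in which each node after the first is the only child of its predecessor. The strands partition the nodes. We use three facts.

- **(T1)** There are at most $2p-1$ strands, since each ends at a leaf or a branching node.
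- **(T2)** Along a strand, the weights strictly increase and are congruent modulo $q$.
- **(T3)** The number of non-leaf nodes is at least $l$, and $l\ge m-\nu(m!)$ by (2).

## 4. Proofs of Theorems A and B

**Theorem A(1).** Call a node *bad* if $d$ does not divide its weight. An essential step replaces a node of weight $n$ by children of total weight $n+q$. Since $d\nmid q$, this node or one of its children is bad.

A node takes part in at most two steps, once as a child and once as a parent. So there are at least $e/2$ bad nodes. By (T1) and (T2), each weight occurs at no more than $2p-1$ nodes. The number of bad weights is therefore at least $e/(4p-2)>m/c_p$.

**Theorem A(2).** At least $e-(p-1)$ essential steps replace a node $z$ by a single child. For such a node, $\mathcal P^1z$ is indecomposable. The number of distinct weights of these nodes is at least
$$\frac{e-p+1}{2p-1}>\frac{2m}{c_p}-\frac12 .$$

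**Theorem A(3).** Take $m=m_r$. Every essential step now branches, so $m-2\nu(m!)\le e\le p-1$. The left side equals $m-2$ for $p\le m<2p$, and exceeds $m/2\geq p$ for $m\ge2p$. Hence $m\le p+1$.

If $m=p+1$, then $y^p=\mathcal P^1\mathcal P^py$. As $\mathcal P^1$ is a derivation, a power of $y$ occurs in $\mathcal P^1z$ for some generator $z$. The weight of $\mathcal P^1z$ is at most $2p<2m$, so this power is $y$ itself, a contradiction. $\square$

**Theorem B.** Take $m=m_r$. The root cannot have a single child, since that child would have larger weight. So its strand has one node. Each other strand has at most $w$ nodes, and there are $p$ leaves. Thus
$$m_r-\nu(m_r!)\le1+(2p-2)w-p=(p-1)(2w-1).$$
The last assertion follows from $\nu(m_r!)<m_r/q$ and $(p-1)^2/(p-2)\le p+1$. $\square$

## 5. Proof of Theorem C

All the listed types are realized by products of $S^3$, $SU(3)$, $Sp(2)$, $G_2$, $SU(4)$, $Sp(3)$ and Zabrodsky's space. We show that there are no others. Let $p=3$ and $r\le3$.

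### 5.1 Tools

**A factorization of $\mathcal P^3$.** By the Cartan formula, $\delta=\Phi_1$ and $\rho=(2\Phi_2-\delta^2)/3$ are derivations. They raise weight by $2$ and $4$ respectively. The next lemma is a K-theoretic form of the Liulevicius and Shimada–Yamanoshita factorization, in the style of Hubbuck [Hu].

**Lemma 4.** *The operators $\rho$ and $\delta^3/3$ preserve $R$, and modulo $3$,*
$$\mathcal P^3=-\delta^3/3+\rho\delta-\delta\rho.\tag{3}$$

*Proof.* Write $\psi_j=2^nU_j$ in weight $n$. For $j=1,2$, equation (1) gives $U_1=\delta/8$ and $U_2=(\delta^2+4\rho)/128$. So $\rho$ is integral. For $j=3$ it gives
$$63\Phi_3+48U_1\Phi_2+36U_2\delta\equiv0\pmod{27}.$$
Here $48U_1\Phi_2=3\delta^3+9\delta\rho$, so $3$ divides $\delta^3$. Divide by $9$ and use $U_2\equiv-(\delta^2+\rho)\pmod3$. $\square$

**Adem relations.** We use $(\mathcal P^1)^3=0$ and
$$\mathcal P^{3j+1}=\mathcal P^1\mathcal P^{3j},\qquad \mathcal P^{3j+2}=-(\mathcal P^1)^2\mathcal P^{3j},$$
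$$\mathcal P^3\mathcal P^{3j}=(j+1)\mathcal P^{3j+3}+\mathcal P^{3j+2}\mathcal P^1\qquad(j\ge1).$$
For $y$ of weight $m$, they give $y^3\in\mathcal P^1A$ if $3\nmid m$, and $y^3\in\mathcal P^1A+\mathcal P^3A$ if $9\nmid m$. We often use the case
$$2\mathcal P^6=\mathcal P^3\mathcal P^3-\mathcal P^5\mathcal P^1.\tag{4}$$

Part (b) of the next lemma is the argument of Clark [C] and Wilkerson, with multiplicities.

**Lemma 5.**

(a) *A proper ideal of $\mathbb F_3[y_1,\dots,y_s]/(y_1,\dots,y_s)^4$ that contains every $y_i^3$ needs at least $s$ generators.*

(b) *Let $S$ be a set of generators with weights prime to $3$. For at least $|S|$ generators $z$, the element $\mathcal P^1z$ contains a monomial in the variables of $S$ alone. In particular, if $m\in T$ and $3\nmid m$, then $T$ contains $m-2$, $2m-2$ or $3m-2$.*

(c) *If the weight of a generator $y$ is not divisible by $9$, then a power of $y$ occurs in $\mathcal P^1z$ or $\mathcal P^3z$ for some generator $z$.*

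*Proof.* (a) Lift the generators of the ideal to the power series ring. The lifted ideal contains elements with initial forms $y_i^3$, so it has finite colength. Apply Krull's height theorem.

(b) Let $\pi$ set the generators outside $S$ to zero. Since $\mathcal P^1$ is a derivation, the elements $\pi\mathcal P^1z$ generate an ideal containing the cubes of the variables in $S$. Apply (a).

(c) Take $S=\{y\}$. If the claim fails, then $\pi\mathcal P^1=0$ on $A$, and hence $\pi\mathcal P^2=0$. The Cartan formula then gives $\pi\mathcal P^3=0$. This contradicts $y^3\in\mathcal P^1A+\mathcal P^3A$. $\square$

**The tree bound.** Put $L(m)=m-\nu(m!)$, so that $L(m)>m/2$. A tree with three leaves has three leaf strands, the root strand, and at most one further strand. That strand has two leaves below it, so its weights are even. By (T2) and (T3), every $m\in T$ satisfies
$$L(m)\le3\,\#\{n\in T:n<m,\ n\equiv m\}+\#\{n\in T:n\ge m,\ n\equiv m\}+\#\{n\in T: n\text{ even}\},\tag{5}$$
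with congruences modulo $2$. If equality holds, each strand contains all the weights allowed to it, and each step replaces exactly one node.

### 5.2 The types $(2,3,3)$, $(2,3,6)$ and $(2,6,6)$ do not occur

Let $x$ be the generator of weight $2$. All weights in $R/(x)$ are divisible by $3$, so $\delta$ sends every generator into $(x)$. Hence $\delta R\subset(x)$.

By (3), $\mathcal P^1A+\mathcal P^3A\subset(x,\rho x)$. Modulo $x$, a principal ideal therefore contains the cubes of both remaining generators. This contradicts Lemma 5(a).

### 5.3 All weights even

By (5), $L(m_1)\le6$ and $L(m_r)\le10$. So $m_1\le10$ and $m_r\le18$.

**The case $m_r=18$.** Since $L(18)=10$, we have $|T|=3$ and equality in (5). The root then has two children of weight $m_1$. So $2m_1>18$, and $m_1=10$. Lemma 5(b) excludes $14$ and $16$ as the middle weight, so $T=\{10,12,18\}$.

Now equality also holds in (5) for $m=10$. The weights along its path must be $10,12,18,20,22,28,30$, so $(s_j)=(0,1,4,5,6,9,10)$. For $i=0$, inequality (2) gives $10\le9$. For $i>0$, it gives $12\le10$. So $m_r\le16$.

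Lemma 5(b) now gives these implications for membership in $T$:
$$16\Rightarrow14\Rightarrow12,\qquad 10\Rightarrow8,\qquad 8\Rightarrow(6\text{ or }14).$$

**The case $12\in T$.** By Lemma 5(c), a generator of weight $12$ occurs in $\mathcal P^1z$ with $z$ of weight $10$, or in $\mathcal P^3z$ with $z$ of weight $6$. In the second case, (3) shows that $\delta z$ or $\rho z$ is indecomposable, so $8$ or $10$ lies in $T$. In both cases $8\in T$. The third element of $T$ lies in $\{6,10\}\cap\{6,14\}$, so the type is $(6,8,12)$.

Take generators $a,b,c$ with $c=\Phi_3a$. By weights, $\delta b=\rho a=0$, and $\delta a,\ \delta c,\ \rho c$ are scalar multiples of $b,\ ab,\ b^2$ respectively.

Formula (3) gives $c\equiv\rho\delta a$, so $\rho b$ is a multiple of $c$ modulo $3$. It also gives $\mathcal P^3c=\rho\delta c$, which is therefore a multiple of $ac$. Finally $\mathcal P^1A\subset(b)$. So (4), applied to $a$, gives $2a^3\in(b,c)$, a contradiction.

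Hence $12,14,16\notin T$.

**The case $10\in T$.** The type is $(6,8,10)$. By Lemma 5(b), we can choose generators of $A$ with $\mathcal P^1a=b$ and $\mathcal P^1b=c$. Then $\mathcal P^1c=0$.

By weights, $\mathcal P^3a=\alpha a^2$, and $\mathcal P^3b$ is a multiple of $ab=-\mathcal P^1(a^2)$. So $\mathcal P^5b=0$, and (4) gives
$$2a^3=\alpha\mathcal P^3(a^2)=2\alpha^2a^3+\alpha bc.$$
This is impossible.

**The case $T\subset\{2,4,6,8\}$.** Let $n_j$ be the number of generators of weight $j$. Lemma 5(b) gives $n_8\le n_6$ and $n_4+n_8\le n_2+n_6$. Apart from $(2,6,6)$ and the types in Theorem C, two groups of types remain.

*Types $(6)$, $(6,6)$, $(6,6,6)$, $(6,6,8)$.* After a linear change of generators, some generator $a$ of weight $6$ has $\delta a=\rho a=0$. Then (3) and (4) give $a^3=0$, a contradiction.

*Types $(4,6)$, $(4,6,6)$.* Let $x$ have weight $4$. By Lemma 5(b), some $z$ of weight $6$ has $\delta z=x^2$. Then
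$$0\equiv\delta^3z=2(\delta x)^2+2x\,\delta^2x\pmod3 .$$
Reducing modulo $x$ shows that $\delta x=3z'$ for some $z'$. Both $\delta z'$ and $\rho x$ are multiples of $x^2$, and $\delta(x^2)\equiv0 \pmod 3$. So all three terms of (3) vanish on $x$. Then $x^3=\mathcal P^1\mathcal P^3x=0$, a contradiction.

### 5.4 Some weight odd

The operations preserve the parity of weights, so they preserve the ideal generated by the generators of odd weight. The argument of §5.3 is purely algebraic and applies to the quotient. Hence the even part of the type is empty or is one of
$$(2),\ (2,2),\ (2,4),\ (2,6),\ (6,8).$$

For the smallest odd weight $m$, (5) gives $L(m)\le3$. Since $L(5)=4$, we get $m=3$. Let $a$ be a generator of weight $3$. As $\mathcal P^3a\ne0$, formula (3) shows that $R$ has a monomial of weight $5$ or $7$. This excludes $(3,6,8)$.

The type $(2,3,6)$ was excluded in §5.2. The types $(2,3)$, $(2,2,3)$ and $(2,3,4)$ are on our list. Two cases remain.

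**Type $(2,3,m)$ with $m$ odd.** By (5), $L(m)\le5$, so $m\le9$. Section 5.2 excludes $m=3$, and Lemma 5(b) excludes $m=7$. For $m=9$ equality holds in (5). The root would then have children of weights $2$ and $3$, which is impossible since $2+3<9$.

Let $m=5$, with generators $x,a,b$. By Lemma 5(b) we may take $b=\delta a$. The derivation $\delta$ preserves $(x)$. Write $\rho x=\alpha a^2+\beta x^3$. Instability and (3) give
$$0=\mathcal P^3x\equiv-2\alpha ab\pmod{(3,x)}.$$
So $3\mid\alpha$, and $\rho$ preserves $(x)$ modulo $3$.

By weights, $\delta b\in(x)$. So (3) gives $\mathcal P^3b\equiv-\delta\rho b$ modulo $(3,x)$. Since $(\mathcal P^1)^3=0$, we get $b^3=-(\mathcal P^1)^2\mathcal P^3b\in(x)$, a contradiction.

**All weights odd.** Here $5$ or $7$ lies in $T$. If $5\notin T$, Lemma 5(b) forces $T=\{3,7,19\}$ and then fails for $19$. So there is a generator $b$ of weight $5$.

If $7\notin T$, then $\delta b=0$. Hence $\mathcal P^3b=-\delta\rho b$, and $b^3=\mathcal P^5b=0$, a contradiction. So the type is $(3,5,7)$.

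Choose generators with $\mathcal P^1a=b$, $\mathcal P^1b=c$ and $\mathcal P^1c=0$. By weights, $\mathcal P^3b=\alpha a^2b$, and $\alpha\ne0$ because $\mathcal P^5b\ne0$. Since $\mathcal P^6b=0$, relation (4) gives
$$\mathcal P^5c=\alpha\mathcal P^3(a^2b)=\alpha(2b^2c+ac^2).$$
But $\mathcal P^3c$ is a combination of $a^2c$ and $ab^2$, and $(\mathcal P^1)^2$ sends each of these to $2(b^2c+ac^2)$. So $\mathcal P^5c$ is a multiple of $b^2c+ac^2$. This contradiction proves Theorem C. $\square$

## Appendix. Proof of Proposition 1

Following Hemmi's idea, we modify the projective space.

Let $h$ be $\mathbb Z/2$-graded ordinary cohomology or K-theory, with $\mathbb Z_{(p)}$ coefficients. The space $X$ is homotopy associative and has no $p$-torsion. So $h^*(X)=\Lambda(V)$ with $V$ odd and primitive (Samelson–Leray).

We use these standard facts about the projective spaces $P_j$, $j\le p$, of an $A_p$-space $Y$ [St, I].

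- $P_j$ is naturally equivalent to the mapping cone of a map $g_j:\Sigma^{j-1}Y^{\wedge j}\to P_{j-1}$.
- The first differential of the resulting spectral sequence is the cobar differential $d$.
- If $u_1,\dots,u_j\in\tilde h^*(P_j)$ restrict to $\sigma x_1,\dots,\sigma x_j$ on $P_1=\Sigma Y$, then $u_1\cdots u_j=\pm[x_1|\cdots|x_j]$.

**Step 1: the space.** For a finite set $S$, let $Y=X^S$, and let $\iota$ be the coordinatewise homotopy inverse. Put $\theta=1-\Sigma^{p-1}\iota^{\wedge p}$, and let $Z(S)$ be the mapping cone of $g_p\theta$.

A partially defined map $S\to S'$ induces a strict homomorphism $X^{S'}\to X^S$ that commutes with $\iota$. So $E(S)=\tilde h^{\rm even}(Z(S))$ is a functor on finite sets and partial maps. With $t(S)=\mathbb Z_{(p)}[S]$, we have $h^*(Y)=\Lambda(V\otimes t)$.

Grade the cobar complex by total exterior length $K$. A class of cobar degree $j$ has parity $K+j$. The cobar cohomology in degree $j$ is $\operatorname{Sym}^j(V\otimes t)$, and it lies in length $K=j$, so it is even. Comparison with $P_p$ shows that the spectral sequence of $P_{p-1}$ collapses after $d$.

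The map $\theta$ acts as $2$ for odd $K$ and as $0$ for even $K$. Hence all even classes of $P_{p-1}$ extend to $Z(S)$, and $h^*(Z(S))$ is torsion-free. Moreover $E$ has a filtration with quotients
$$\operatorname{Sym}^j(V\otimes t)\oplus W_j,\qquad 1\le j\le p.$$
Here $W_j=0$ for $j\le p-2$, while $W_{p-1}$ and $W_p$ are sums of parts of $\operatorname{coker}d$ of lengths $K>p$.

**Step 2: the ideal.** We use Eilenberg–Mac Lane cross-effects. Let $e_i$ be the partial identity of $\{1,\dots,K\}$ that is undefined at $i$. The functor $t^{\otimes K}$ is the summand of a representable functor cut out by $\prod_i(1-e_i)$. So it is projective, and it has no nonzero map to $\operatorname{Sym}^j(V\otimes t)$ for $j<K$.

Since $2$ is invertible, each $W_j$ is the cokernel of a map between sums of functors $t^{\otimes K}$ with $K>p$. Therefore $\operatorname{Ext}^1(W_{p-1},\operatorname{Sym}^p(V\otimes t))=0$, and $W_{p-1}$ lifts to $E/W_p$. Let $J\subset E$ be the preimage of this lift. Then $E/J$ has filtration quotients $\operatorname{Sym}^j(V\otimes t)$ for $1\le j\le p$.

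The subfunctor $J$ is the sum of the images of all maps $t^{\otimes K}\to E$ with $K>p$. So it is respected by the Adams operations, by the reduced powers modulo $p$, and rationally by the Chern character.

For a one-point set $*$, the group $J(*)$ is the sum of the images of the ideals $\bigcap_i\ker e_i$ under the split surjections $E(\{1,\dots,K\})\to E(*)$. So it is an ideal.

**Step 3: products.** Let $u_1,\dots,u_p\in E(*)$ restrict to $\sigma x_1,\dots,\sigma x_p$, with $x_j\in V$. We claim that
$$u_1\cdots u_p\equiv\pm2[x_1|\cdots|x_p]\pmod{W_p}.$$
It suffices to check this in rational cohomology.

Take $S=\{1,\dots,p\}$ and $v=\prod_j\mathrm{pr}_j^*u_j$. The diagonal sends $v$ to $u_1\cdots u_p$. The class $v$ vanishes on $P_{p-1}$ and is killed by each $e_j$. So its component in $\operatorname{Sym}^p$ is a multilinear element $v_0\in V^{\otimes p}$. We evaluate $v_0$ on maps $f_j:X_j\to X$ from odd spheres. Such maps span the rational dual of $V$.

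In Stasheff's construction of $P_p(X_1\times\dots\times X_p)$, keep only the points whose coordinates in $X_1\times\dots\times X_p$ have pairwise disjoint supports. The identifications then only multiply points by strict units. So the resulting space $C$, with its mapping cone description, is defined and natural for arbitrary pointed spaces $X_j$. The projection $\mathrm{pr}_j$ maps it to $\Sigma X_j$.

For our spheres, the top cells of $C$ are indexed by the $p!$ orderings. The cells one dimension lower identify their classes under adjacent transpositions. So the top rational cohomology is one-dimensional, generated by the class $\omega$ of one top cell. Map each $X_j$ to an Eilenberg–Mac Lane group and use the product formula there. This shows that the product of the fundamental classes of the $\Sigma X_j$ is $\pm\omega$.

Let $C'$ be $C$ with the top attaching maps doubled. The map $C'\to C$ is a rational equivalence that sends $\omega$ to $2\omega'$, where $\omega'$ is the class of the corresponding cell. Since $\theta$ doubles the smash products of the $f_j$, these maps induce a map $C'\to Z(S)$.

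Pulling back $v$ factor by factor gives $\pm2\prod_j\langle x_j,f_j\rangle\,\omega'$. Pulling it back as a cobar class gives $\langle v_0,f_1\otimes\dots\otimes f_p\rangle\,\omega'$, because decomposables vanish on spheres. This proves the claim.

**Step 4: conclusion.** Let $Z=Z(*)$. Choose classes $u_i\in H^{2m_i}(Z)$ that extend a basis of $\sigma V$, and classes $y_i\in K^0(Z)$ with $\operatorname{ch}y_i=u_i+\text{higher terms}$.

By Steps 2 and 3 and the product formula, the monomials of length at most $p$ in these classes are bases of $H^{\rm even}(Z)/J$ and $K^0(Z)/J$. Longer products vanish, because $Z$ is built from $p$ cones. So $K^0(Z)/J=R$, and the Chern character identifies $\operatorname{gr}R$ with $H^{\rm even}(Z)/J$.

This gives property 1 and the stated structure on $A$. Property 2 is the image in $R$ of Atiyah's formula [At, Proposition 5.6 and Theorem 6.5] for the torsion-free space $Z$. $\square$
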